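# The exact asymptotic regret of fully distributed multi-player bandits

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the game of Bistritz and Leshem, $N$ players with different reward laws share $M$ arms, cannot communicate, and earn nothing when they collide. We determine the optimal constant in front of $\log T$ in the regret. It equals the centralized Graves–Lai constant if collisions are sensed, if rewards have no atom at zero, or if $N$ is known. When all three conditions fail, it can be strictly larger, by an amount of order $N$. We determine it in that case too, provided the optimal matching is unique or the rewards are Bernoulli. The policy needs no horizon, player labels or shared randomness.

## 1. Previous results and what is new

Let $\Delta_{\min}$ be the smallest positive gap of a matching.

**Heterogeneous rewards.** Bistritz and Leshem [1] proved regret $O(\log^{1+\delta}T)$ for independent, continuously distributed rewards. They need a unique optimal matching and a parameter that is small enough for the instance. For rewards in $[0,1]$ with collision sensing, Boursier, Kaufmann, Mehrabian and Perchet [2] obtained $O(N^3M\log T/\Delta_{\min})$ when the optimum is unique. The best bound I know is that of Shi, Xiong, Shen and Yang [3], also with sensing:
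$$\tilde O\Big(\sum_{n,i}\frac{N\log T}{\Delta'_{n,i}}+N^2M\log T\Big)=\tilde O\Big(\frac{N^2M\log T}{\Delta_{\min}}\Big).$$
Here $\Delta'_{n,i}$ is the smallest positive gap of a matching that gives arm $i$ to player $n$. This order is tight for correlated rewards, but not for the independent rewards of [1]. To my knowledge, the exact instance-dependent constant has been attained only by centralized policies [4, 5].

**Homogeneous rewards.** With sensing, Wang et al. [6] attain the centralized constant of Anantharam, Varaiya and Walrand [7]. Without sensing, logarithmic regret is known [8, 9, 10]. Huang, Combes and Trinh [9], whose policy does not know $N$, leave open whether the centralized bound is then attainable. Gan [11] recently obtained $\tilde O(\sqrt T)$ regret for adversarial rewards without sensing, which is a different question.

**New results.**

1. We find the exact optimal constant, with or without sensing (Theorem 1).
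2. For rewards in $[0,1]$ under the feedback of [1, 2, 3], this constant is at most $N(M-1)/(2\Delta_{\min})$. This saves a factor $N$ over [3] and removes its communication term (Theorem 2).
3. We answer the question of [9]. The centralized bound is attainable if $N$ is known. If $N$ is unknown, it is not attainable even up to a universal factor (Corollary 3).
4. If nothing is known about the tails, as in [1], then $O(\log T)$ regret is impossible and every faster-growing rate is attainable (Theorem 4).

Like the main theorem of [1], these results are asymptotic. The lower-order terms are very large, and I do not claim computational efficiency. The finite-time bounds of [2, 3] are not superseded. Correlated and Markovian rewards are not treated.

## 2. Model and results

There are $M\ge2$ arms. The players know $M$, a set $\mathcal N\subseteq[M]$ of possible numbers of players, and a family $\mathcal P$ of laws on $\mathbb R$ with finite variance. "Known $N$" means $\mathcal N=\{N\}$, and "unknown $N$" means $\mathcal N=[M]$.

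When player $n$ pulls arm $i$ she uses an *item*. This is the pair $(n,i)$ in the heterogeneous model and the arm $i$ in the homogeneous model. The players know which model applies. An *instance* $W=(S,\lambda)$ consists of a set $S$ of players with $|S|\in\mathcal N$, and a law $\lambda_e\in\mathcal P$ with positive mean for each item $e$.

A player alone on her arm receives and observes an independent sample of her item. A colliding player receives $0$ and observes a symbol $\bot$. Without sensing, $\bot$ is the number $0$. With sensing, it is an extra isolated point. All players run the same policy, using a common clock, their own observations and private randomness.

For a profile $a\in[M]^S$, let $W_n^a$ be the law of player $n$'s observation. Write $m(\cdot)$ for the mean, with $\bot$ counted as $0$, and set
$$V_W(a)=\sum_{n\in S}m(W_n^a),\qquad \Delta_W(a)=\max V_W-V_W(a).$$
A profile of a larger set of players is first restricted to $S$. Since means are positive, optimal profiles are matchings.

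The true instance is $([N],\nu)$. For it we write $\nu_{n,i}$, $\mu_{n,i}=m(\nu_{n,i})$, $\nu_n^a$, $V$ and $\Delta$. Its set of optimal profiles is $\mathrm{Opt}$. The regret is $R(T)=\mathbb E\sum_{t\le T}\Delta(A_t)$, where $A_t$ is the profile played in round $t$. A policy is *consistent* if its regret is $o(T^\alpha)$ for every $\alpha>0$ on every instance.

### The constant

For an instance $W=(S,\lambda)$ with $S\subseteq[N]$, and for $a\in[M]^N$, put
$$D_a(W)=\sum_{n\in S}\mathrm{KL}(\nu_n^a,W_n^a).$$
For $c\in\mathrm{Opt}$, let $\mathrm{Alt}(c)$ be the set of such $W$ with $\Delta_W(c)>0$ and $D_a(W)=0$ for all $a\in\mathrm{Opt}$. Define
$$C(\nu,c)=\inf\Big\{\sum_a x_a\Delta(a):\ x_a>0,\ \ \sum_a x_aD_a(W)\ge1\ \text{ for all }W\in\mathrm{Alt}(c)\Big\}.\tag{1}$$
Allowing zero weights, with $0\cdot\infty=0$, does not change the infimum.

Let $C_{\rm cen}(\nu)$ be the same infimum using only alternatives with $S=[N]$. It does not depend on $c$, and it is the Graves–Lai constant of the centralized problem. The new feature of (1) is the proper subsets $S$. A nonzero reward proves that nobody else was on the arm, but a zero need not prove that somebody was. A player who gives up her best arm must therefore pay to confirm that the other players exist.

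Call $\mathcal P$ *regular* if it is weakly closed, has nonnegative means and bounded second moments, and satisfies:

> **(R)** If $\lambda\in\mathcal P$ does not have the largest mean in $\mathcal P$, there are $\lambda^j\in\mathcal P$ with $m(\lambda^j)>m(\lambda)$ and $\limsup_j\mathrm{KL}(\pi,\lambda^j)\le\mathrm{KL}(\pi,\lambda)$ for all $\pi\in\mathcal P\cup\{\delta_0\}$.

A regular family is weakly compact, and the mean is continuous on it. Convex families satisfy (R): mix in a law of larger mean with weight $1/j$. Examples of regular families are:

- the Bernoulli laws;
- all laws on $[0,1]$;
- all laws with nonnegative mean and second moment at most $v$;
- Gaussians with mean in $[0,B]$ and variance in a compact subinterval of $(0,\infty)$.

**Theorem 1.**

**(a)** For any $\mathcal P$, every consistent policy satisfies, on every instance,
$$\liminf_{T\to\infty}\frac{R(T)}{\log T}\ge C^*(\nu):=\min_{c\in\mathrm{Opt}}C(\nu,c).$$
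This holds even if the policy knows $T$.

**(b)** If $\mathcal P$ is regular, there is a policy, not knowing $T$, that satisfies on every instance
$$\limsup_{T\to\infty}\frac{R(T)}{\log T}\le\max_{c\in\mathrm{Opt}}C(\nu,c)<\infty.$$

**(c)** If $\mathcal P$ is the Bernoulli family, the maximum in (b) can be replaced by the minimum.

**Theorem 2.** Let $c\in\mathrm{Opt}$.

**(a)** With $z_n=\nu_{n,c_n}(\{\bot\})$ and player indices taken modulo $N$,
$$C_{\rm cen}(\nu)\le C(\nu,c)\le C_{\rm cen}(\nu)+\sum_{n}\frac{\mu_{n,c_n}+\mu_{n+1,c_{n+1}}}{\log(1/z_n)}.$$
In particular, $C(\nu,c)=C_{\rm cen}(\nu)$ if collisions are sensed or no law of $\nu$ has an atom at $0$. The same holds if $N$ is known.

**(b)** In the heterogeneous model, suppose all laws of $\mathcal P$ are supported in $[0,1]$. Let $\Delta_{n,i}$ be the least gap of a matching that gives arm $i$ to player $n$. Then
$$C_{\rm cen}(\nu)\le\sum_{(n,i):\,\Delta_{n,i}>0}\frac1{2\Delta_{n,i}}\le\frac{N(M-1)}{2\Delta_{\min}}.$$

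**(c)** Suppose there is no sensing, $1\in\mathcal N$, and $\nu_{n,i}(\{0\})\ge z>0$ for all $n,i$. Let $q$ be the number of players with $\mu_{n,c_n}<\max_i\mu_{n,i}$, and let $\mu_{\min}=\min_{n,i}\mu_{n,i}$. Then
$$C(\nu,c)\ge C_{\rm cen}(\nu)+\frac{q\,\mu_{\min}}{\log(1/z)}.$$

Thus, for regular $\mathcal P$, the optimal value
$$\boxed{\ \lim_{T\to\infty}R(T)/\log T=C^*(\nu)\ }$$
is attained under **any one** of these conditions: the optimum is unique; rewards have no atom at $0$; collisions are sensed; $N$ is known; $\mathcal P$ is the Bernoulli family. The first two are both assumed in [1]. If all five fail, I prove only the two bounds of Theorem 1.

**Corollary 3.** Consider the homogeneous Bernoulli model without sensing, with means $1>\mu_1>\dots>\mu_M>0$. If $N$ is known, the optimal constant is the centralized one,
$$C_{\rm cen}=\sum_{i>N}\frac{\mu_N-\mu_i}{\mathrm{kl}(\mu_i,\mu_N)}.$$
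If $N$ is unknown, the optimal constant is at least $C_{\rm cen}+(N-1)\mu_M/\log\frac1{1-\mu_1}$.

For example, take $M=N+1$, distinct top $N$ means in $[1/2,3/4]$, and $\mu_M=1/4$. The optimal constant is at most $2$ for known $N$, and at least $(N-1)/(4\log4)$ for unknown $N$.

**Theorem 4.** Consider the heterogeneous model.

**(a)** For every positive $f$ with $f(T)\to\infty$, there is a policy that knows only $M$, uses no sensing, and has $R(T)=o(f(T)\log T)$ on every instance with finite variances.

**(b)** Let $\mathcal P$ be the class of [1]: continuous laws that satisfy Bernstein's moment condition with some parameters. Every consistent policy has $R(T)/\log T\to\infty$ on every instance with a unique optimal matching.

The single-player form of this dichotomy appears in Ashutosh et al. [12].

### Standard facts

We use Hoeffding's inequality, Pinsker's inequality $\|\pi-\pi'\|_1^2\le2\,\mathrm{KL}(\pi,\pi')$, and the joint lower semicontinuity of KL under weak convergence. If $\pi,\pi'$ have second moments at most $v$, Cauchy–Schwarz gives
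$$|m(\pi)-m(\pi')|\le\big(2v\|\pi-\pi'\|_1\big)^{1/2}.\tag{2}$$
If $H$ is the empirical law of $s$ independent samples from a law $\pi$ on at most $d$ points, then
$$\mathbb E\,e^{s\,\mathrm{KL}(H,\pi)}\le(s+1)^d,\qquad \mathbb P(\|H-\pi\|_1>\delta)\le2^de^{-s\delta^2/2}.\tag{3}$$
The first bound holds because $H$ takes at most $(s+1)^d$ values $h$, each with probability at most $e^{-s\mathrm{KL}(h,\pi)}$. The second is Hoeffding's inequality with a union bound over subsets.

## 3. The lower bound: proof of Theorem 1(a)

We apply the change of measure of Lai and Robbins [13] to a subset of the players. Let $T_a$ count the rounds up to $T$ in which $a$ is played. Assume $C^*(\nu)>0$ and fix $0<\gamma<C^*(\nu)$. It suffices to show
$$\mathbb P\Big(\sum_aT_a\Delta(a)\le\gamma\log T\Big)\to0.\tag{4}$$

The set of nonnegative vectors $(y_a)_{a\notin\mathrm{Opt}}$ with $\sum y_a\Delta(a)\le\gamma$ is compact. It is therefore covered by finitely many boxes $\{y:y_a<x_a\ \forall a\}$, each with $x>0$ and $\sum x_a\Delta(a)<C^*(\nu)$. For large $T$, on the event in (4), the most played profile is optimal. So that event is covered by finitely many events
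$$F=\{T_c\ge T/M^N,\ \ T_a\le x_a\log T\ \text{ for all }a\notin\mathrm{Opt}\},\qquad c\in\mathrm{Opt}.$$

Fix one of them, and extend $x$ by $1$ on $\mathrm{Opt}$. Then $x$ is infeasible in (1). So some $W=(S,\lambda)\in\mathrm{Alt}(c)$ and some $\beta<1$ satisfy $\sum x_aD_a(W)<\beta$. In particular, every $D_a(W)$ is finite.

Let $\mathbb P'$ be the law of the game in which, under profile $a$, players $n\in S$ observe samples of $W_n^a$ and the others observe samples of $\nu_n^a$. Under $\mathbb P'$, the players of $S$ behave exactly as in the instance $W$. Since $\Delta_W(c)>0$, consistency and Markov's inequality give $\mathbb P'(F)\le T^{-1+o(1)}$.

Generate the observations under $\mathbb P$ from a separate i.i.d. sequence for each profile. The log-likelihood ratio of $\mathbb P$ to $\mathbb P'$ is then
$$\Lambda=\sum_{a\notin\mathrm{Opt}}\sum_{u\le T_a}\xi_{a,u},$$
where the $\xi_{a,u}$ are i.i.d. in $u$ and integrable, with mean $D_a(W)\ge0$. By the strong law,
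$$\frac1{\log T}\max_{j\le x_a\log T}\sum_{u\le j}\xi_{a,u}\to x_aD_a(W)\quad\text{almost surely}.$$
Hence $\mathbb P(F,\ \Lambda>\beta\log T)\to0$. Also $\mathbb P(F,\ \Lambda\le\beta\log T)\le T^\beta\,\mathbb P'(F)\to0$. This proves (4). ∎

## 4. Evaluating the constant

Given $S$, call an item *anchored* if a player of $S$ uses it in some profile of $\mathrm{Opt}$. The condition that $D_a(W)=0$ on $\mathrm{Opt}$ says exactly that $\lambda_e=\nu_e$ for all anchored items $e$.

If $W\in\mathrm{Alt}(c)$ has $S=[N]$, then $V_W=V$ on $\mathrm{Opt}$. A $W$-optimal matching $b$ therefore satisfies
$$b\notin\mathrm{Opt},\qquad V_W(b)-V(b)>\Delta(b).\tag{5}$$
For regular $\mathcal P$, (5), (2) and Pinsker's inequality bound $D_b(W)$ below by a positive constant independent of $W$. Thus $C_{\rm cen}(\nu)<\infty$. By Theorem 2(a), proved next, every $C(\nu,c)$ is then finite.

**Proof of Theorem 2(a).** The first inequality is immediate. So is equality when $N$ is known or $N=1$, since no proper subsets occur.

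For $N\ge2$, let $c^{(n)}$ be obtained from $c$ by moving player $n+1$ onto arm $c_n$. Its gap is $\mu_{n,c_n}+\mu_{n+1,c_{n+1}}$. Suppose $W\in\mathrm{Alt}(c)$ has $S\ne[N]$. Then some $n\in S$ has $n+1\notin S$, and
$$D_{c^{(n)}}(W)\ge\mathrm{KL}(\delta_\bot,\nu_{n,c_n})=\log(1/z_n)>0.$$
Take weights that are feasible for the centralized program. Add $1/\log(1/z_n)$ to each $c^{(n)}$, or an arbitrarily small positive weight if $z_n=0$. The result is feasible in (1). ∎

**Proof of Theorem 2(b).** We use a design argument in the style of Kiefer and Wolfowitz [14]. Let $E=\{e:\Delta_e>0\}$ be the set of items that are not anchored for $S=[N]$. For nonnegative weights $x$ on suboptimal matchings, put $w_e=\sum_{a\ni e}x_a$. Choose $x$ to maximize
$$\sum_{e\in E}\log w_e-2\sum_ax_a\Delta(a)^2.$$
The maximum is attained, with all $w_e>0$. The first-order conditions say that every suboptimal matching $a$ satisfies
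$$\sum_{e\in a\cap E}\frac1{w_e}\le2\Delta(a)^2,\quad\text{with equality if }x_a>0.\tag{6}$$

Take $W$ and $b$ as in (5), and let $u_e=m(\lambda_e)-m(\nu_e)$. Pinsker's inequality, Cauchy–Schwarz, (5) and (6) give
$$\sum_ax_aD_a(W)\ge2\sum_{e\in b\cap E}w_eu_e^2\ge\frac{2\Delta(b)^2}{\sum_{e\in b\cap E}1/w_e}\ge1.$$
So $x$ is feasible. By the equality case of (6), its cost is
$$\sum_a\frac{x_a}{2\Delta(a)}\sum_{e\in a\cap E}\frac1{w_e}\le\sum_{e\in E}\frac1{2\Delta_e}.$$
Finally, $|E|\le N(M-1)$. ∎

**Proof of Theorem 2(c).** Let $x$ be feasible in (1), and let $n$ be one of the $q$ players. The instance $W$ in which $n$ is alone, with her true laws, belongs to $\mathrm{Alt}(c)$. We have $D_a(W)=0$ if $n$ does not collide in $a$, and $D_a(W)\le\log(1/z)$ otherwise. So the profiles in which $n$ collides have total weight at least $1/\log(1/z)$.

Turn each profile $a$ into a matching $a^+$ by reassigning only the colliding players. For $S=[N]$ we have $D_{a^+}(W)\ge D_a(W)$. Moving each weight $x_a$ to $a^+$ therefore gives feasible centralized weights. Each reassigned player gains at least $\mu_{\min}$, so the cost falls by at least $q\mu_{\min}/\log(1/z)$. ∎

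**Proof of Corollary 3.** The alternatives with $S=[N]$ are those that keep arms $1,\dots,N$ unchanged and raise some arm $i>N$ above $\mu_N$. So centralized weights are feasible exactly when each arm $i>N$ is sampled without collision with total weight at least $1/\mathrm{kl}(\mu_i,\mu_N)$.

The gap of a profile is at least the sum of $\mu_N-\mu_i$ over the arms $i>N$ that it samples. Equality holds for a matching onto $\{1,\dots,N-1,i\}$. This gives the formula for $C_{\rm cen}$. Now apply Theorems 1 and 2, with $q=N-1$ and $z=1-\mu_1$. ∎

## 5. The policy

Sending a bit by repeated collisions with error probability $1/T$ costs order $\log T$ regret, which would spoil the constant. Our players normally use much shorter messages. Decoding errors can then put fictitious players on their lists. We tolerate this by testing the proposed matching against *every subset* of the list.

Only one bit must be highly reliable: whether anybody objects. Players listen for it while sitting on the optimal matching, at no cost.

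Several ingredients are borrowed. Collisions as bits come from [15], vetoing by jamming from [9], and listening while exploiting from [6]. Following a cheap attempt by a confirmation follows Yamamoto and Itoh [16]. Solving an estimated lower-bound program is standard in centralized bandits [4, 5]. Pooling recent epochs comes from [1].

### 5.1 Communication

Let $p=\min_{n,i}\nu_{n,i}(\{\bot\}^c)>0$ and $\rho=M^{-1}(1-1/M)^{N-1}$. These quantities are used only in the analysis.

**OR with repetition $L$.** This takes $L$ rounds. A player with input $1$ pulls arm $1$ throughout and outputs $1$. A player with input $0$ pulls independent uniform arms. She outputs $0$ if she ever observes something other than $\bot$ on arm $1$, and otherwise outputs $1$.

If some input is $1$, all outputs are $1$ **with certainty**. If all inputs are $0$, all outputs are $0$ except with probability at most $N(1-\rho p)^L$.

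**Exchange.** This is the standard binary countdown protocol. Each player prefixes her message with a $1$, giving a string of a fixed common length $B$. There are $M$ passes, each of $B$ OR calls.

A player contends in a pass if her string is not yet on her list. In call $j$, contenders input their $j$th bit and the others input $0$. A contender who inputs $0$ and outputs $1$ withdraws from that pass. After the pass, each player appends her $B$ outputs to her *list* if the first of them is $1$. Her *transcript* consists of all $MB$ outputs.

If the strings are distinct and no call errs, each pass finds the largest remaining string. Every list then consists of the $N$ strings in decreasing order.

### 5.2 Trial $k$

At the start of the game, each player draws an infinite random bit string, her *name*. For $k\ge2$ put
$$s=k^8,\qquad\varepsilon=k^{-1/2},\qquad\delta=k^{-2}.$$
Let $Q_k$ clip a number to $[-k,k]$ and round it toward zero to a multiple of $1/k$, with $Q_k(\bot)=\bot$. We also write $Q_k$ for the induced map on laws. It takes at most $4k^2$ values, and
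$$|Q_kx|\le|x|,\qquad|x-Q_kx|\le(1+x^2)/k.\tag{7}$$

A *block* consists of $s$ rounds during which each player keeps one arm. Her *histogram* is the empirical law of her quantized observations in that block. A *log* lists her arm and histogram for each block, using $O(k^2\log k)$ bits per block.

For $c\in[M]^r$, let $\mathcal W_k(c)$ be the set of instances $W=(S,\lambda)$ with $S\subseteq[r]$ and $\Delta_W(c)>\varepsilon$. All OR calls in the trial use repetition $k$.

**Step 1 (pilot).** Each player plays $k$ blocks with independent uniform arms. The players exchange the first $k$ bits of their names, followed by their logs.

**Step 2 (plan).** Each player numbers the entries of her list $1,\dots,r$. For $a\in[M]^r$, let $h_n^a$ be the histogram of entry $n$ in the first block whose listed profile is $a$. Put $\hat V(a)=\sum_nm(h_n^a)$. Let $\hat\Delta(a)=\max\hat V-\hat V(a)$ if this exceeds $\varepsilon$, and $\hat\Delta(a)=0$ otherwise.

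Let $c$ be the lexicographically first profile with $\hat\Delta(c)=0$. The player's *proposal* is her own coordinate of $c$. Define
$$d_a(W)=\sum_{n\in S}\min\big\{\mathrm{KL}(h,Q_kW_n^a):\ \|h-h_n^a\|_1\le2\delta\big\},$$
where $h$ ranges over laws on the range of $Q_k$. She chooses nonnegative integers $g_a$ with sum $k^6$ that minimize $\sum_ag_a\hat\Delta(a)$ subject to
$$\sum_ag_ad_a(W)\ge k^2\quad\text{for all }W\in\mathcal W_k(c).\tag{8}$$
Ties are broken by a fixed rule. If this step is undefined or infeasible, her proposal and all her planned arms are arm $1$.

**Step 3 (experiment).** Taking the profiles in lexicographic order, each player plays her coordinate of $a$ for $g_a$ blocks. The players then exchange their $k$ name bits, their proposals and their logs of these $k^6$ blocks.

**Step 4 (checks).** Every player carries out the following four checks. She *accepts* if all succeed.

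1. Her new list is well formed and contains her own string.
2. Let $c$ be the listed proposals, and let $a(u)$ and $H_{n,u}$ be the listed profile and histograms of block $u$. She requires
$$Z(W):=\sum_{u\le k^6}\sum_{n\in S}\mathrm{KL}\big(H_{n,u},Q_kW_n^{a(u)}\big)\ge k^2\quad\text{for all }W\in\mathcal W_k(c).$$
3. The players run one OR for each bit of the last exchange's transcript, each inputting her own bit. She requires her outputs to equal her transcript.
4. Everyone pulls her proposal for $k$ rounds. She requires at least one observation other than $\bot$.

The trial has a fixed length. Apart from the experiment blocks, it takes $O(k^9\log k)$ rounds.

### 5.3 Epoch $k$

Put $\ell_k=\sum_{j<k}j^{10}$, $L=k^{14}$ and $J_k=\{\lceil\sqrt k\rceil,\dots,k\}$. Each epoch $k=2,3,\dots$ has four phases of fixed length.

**Trial.** Run trial $k$. A player is *content* if she accepted in every trial $j\in J_k$ and made the same proposal in all of them.

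**Watch.** There are $M$ windows of $L$ rounds. A content player pulls her proposal throughout. Any other player pulls arm $i$ in window $i$. A player is *alarmed* if she is not content, or if she observes only $\bot$ during some window.

**Rescue.** A player who is not alarmed keeps pulling her proposal. An alarmed player $n$ pulls uniform arms for $L$ rounds and records the sum $Y_{n,i}$ of her quantized rewards on each arm $i$. She then runs an exchange with repetition $L$, sending $L$ fresh random bits and these sums. She adopts her arm in the first matching $a$ of the listed entries that maximizes $\sum_nY_{n,a_n}$, or arm $1$ if this is undefined.

**Exploitation.** For $\lceil e^{\ell_k}\rceil$ rounds, each player pulls her adopted arm if she was alarmed, and her proposal otherwise.

## 6. Analysis: proof of Theorem 1(b)

Fix the true instance. Implicit constants, the positive constants $\kappa$, and the threshold in "for large $k$" are deterministic and may depend on the instance and on $\mathcal P$.

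**Lemma 5 (wrong proposals are rarely accepted).** For large $k$, conditionally on any past, the probability that all players accept in trial $k$ and their proposals form a suboptimal profile is at most
$$\exp\big(-k^{10}+4Nk^8\log(k^8+1)\big).$$

*Proof.* Suppose this event occurs. If two transcripts differed, a player holding $0$ at a differing position would fail check 3. So all lists coincide. By check 4 the proposals are distinct, and hence so are the strings. By check 1 the common list contains all $N$ true strings. It may also contain fictitious ones.

Let $S$ index the true strings, and let $W$ be the true instance placed on $S$. For large $k$, every positive gap exceeds $\varepsilon$, so $W\in\mathcal W_k(c)$. Since $W_n^a$ ignores entries outside $S$, check 2 gives
$$Z^*:=\sum_{u\le k^6}\sum_{n\le N}\mathrm{KL}\big(H_{n,u},Q_k\nu_n^{A(u)}\big)\ge k^2,$$
where $A(u)$ and $H_{n,u}$ are the actual profiles and histograms.

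Condition on everything before Step 3. The profiles $A(u)$ are then fixed, whether or not the players agreed on a plan. The histograms are independent, so (3) gives $\mathbb Ee^{sZ^*}\le(s+1)^{4Nk^8}$. Markov's inequality finishes the proof. ∎

**Lemma 6 (a nearly optimal plan is feasible).** Fix $c\in\mathrm{Opt}$, positive weights $x$ feasible in (1), and $\eta>0$. Put $g_a=\lceil(1+\eta)x_ak^2\rceil$ for $a\notin\mathrm{Opt}$, and divide the rest of the $k^6$ blocks as evenly as possible among $\mathrm{Opt}$. For large $k$, this plan satisfies (8) whenever $\|h_n^a-Q_k\nu_n^a\|_1\le\delta$ for all $n,a$.

*Proof.* Suppose not. For infinitely many $k$ there are then $W_k=(S,\lambda^k)\in\mathcal W_k(c)$ and laws $\tilde h_n^a$, depending on $k$, such that $\|\tilde h_n^a-Q_k\nu_n^a\|_1\le3\delta$ and
$$\sum_ag_a\sum_{n\in S}\mathrm{KL}\big(\tilde h_n^a,Q_k(W_k)_n^a\big)<k^2.\tag{9}$$
Pinsker's inequality gives, for all $a$ and all $n\in S$,
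$$\|Q_k\nu_n^a-Q_k(W_k)_n^a\|_1\le3\delta+(2k^2/g_a)^{1/2}.\tag{10}$$

Pass to a subsequence on which $S$ and a $W_k$-optimal matching $b$ are constant, and each $\lambda_e^k$ converges weakly to some $\lambda_e\in\mathcal P$. Write $W=(S,\lambda)$, temporarily allowing zero means. By (7) and the moment bound, $Q_k(W_k)_n^a\to W_n^a$ and $\tilde h_n^a\to\nu_n^a$ weakly.

For $a\in\mathrm{Opt}$ and large $k$ we have $g_a\ge k^6/(2M^N)$, so the right side of (10) is $O(k^{-2})$. Quantized values are bounded by $k$. With (7), this shows that every anchored item satisfies
$$\lambda_e=\nu_e,\qquad|m(\lambda_e^k)-m(\nu_e)|=O(1/k).$$

Let $U_k$ be $W_k$ with its anchored laws reset to those of $\nu$. Put $V_0=\sum_{n\in S}\mu_{n,c_n}=V_{U_k}(c)$. For large $k$,
$$V_{U_k}(b)-V_0>\varepsilon-O(1/k)>0.\tag{11}$$
In the limit, $V_W(b)\ge V_0$. Moreover $D_a(W)=0$ on $\mathrm{Opt}$, so (9) and lower semicontinuity give
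$$\sum_ax_aD_a(W)\le\frac1{1+\eta}.$$

Now use (R) to increase the mean of every unanchored law of $W$ whose mean is not maximal in $\mathcal P$. This can be done so that the resulting $W'$ satisfies $\sum_ax_aD_a(W')<1$. All its means are positive, so $W'$ is an instance.

We claim that $V_{W'}(b)>V_0=V_{W'}(c)$. If $b$ uses a modified item, this follows from $V_W(b)\ge V_0$. Otherwise all unanchored items of $b$ have maximal mean, so $V_{W'}(b)\ge V_{U_k}(b)>V_0$ by (11). Thus $W'\in\mathrm{Alt}(c)$, which contradicts the feasibility of $x$. ∎

Order the players by decreasing name, and let $c^*$ be the lexicographically first optimal profile in this order. It is random but does not depend on $k$.

**Lemma 7 (trials usually succeed).** There are events $G_k$ such that, for large $k$, $\mathbb P(G_k)\ge1-e^{-\kappa k}$, and on $G_k$ all players accept and their proposals form $c^*$. The expected regret $r_k$ of trial $k$ satisfies
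$$r_k\le\big(\max_cC(\nu,c)+o(1)\big)k^{10},$$
where the maximum is over the possible values of $c^*$.

*Proof.* Let $G_k$ be the event that all of the following hold in trial $k$:

- The $k$-bit name prefixes are distinct.
- Every profile occurs in the pilot.
- No OR call errs.
- Every histogram is within $\delta$ of $Q_k\nu_n^a$, where $a$ is the actual profile of its block.
- Every player who is alone on her arm in check 4 passes that check.

Each condition fails with probability at most $\mathrm{poly}(k)\,e^{-\kappa k}$. For the fourth, use (3) with $d=4k^2$ and $s\delta^2=k^4$.

On $G_k$, all players obtain the true list in name order, and $\hat V(a)=V(a)+O(1/k)$ for all $a$. For large $k$, therefore, $\hat\Delta$ vanishes exactly on $\mathrm{Opt}$ and equals $(1+o(1))\Delta$ elsewhere. So the proposals form $c^*$. By Lemma 6 a feasible plan exists, and all players choose the same plan.

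Each experiment histogram is within $2\delta$ of the pilot histogram for the same profile. Hence $Z(W)\ge\sum_ag_ad_a(W)\ge k^2$ for all $W\in\mathcal W_k(c^*)$, and check 2 succeeds. The other checks succeed by the definition of $G_k$.

Compare the chosen plan with that of Lemma 6. On $G_k$, the regret of the experiment blocks is at most
$$(1+\eta+o(1))\,k^{10}\sum_ax_a\Delta(a).$$
Here $\eta>0$ is arbitrary, and $x$ is any positive feasible vector for $c^*$, which has finitely many possible values. Off $G_k$ these blocks cost $O(k^{14})$. The rest of the trial costs $O(k^9\log k)$. The bound on $r_k$ follows. ∎

**Lemma 8.** The total expected regret of all watch, rescue and exploitation phases is finite.

*Proof.* Take $k$ large and distinguish two cases.

*All players are content.* Their proposals form a matching, by check 4. The probability that somebody is nevertheless alarmed is at most $NM(1-p)^L\le e^{-\kappa k^{14}}$. Call this a false alarm.

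*Some player is not content.* She jams each arm for a whole window, so everybody is alarmed with certainty. In the rescue, $Y_{n,i}/L$ is then an average of $L$ i.i.d. variables in $[-k,k]$ with mean $\rho(\mu_{n,i}+O(1/k))$. The factor $\rho$ is the same for all $n,i$. By Hoeffding's inequality, every matching that maximizes $\sum_nY_{n,a_n}$ is optimal, except with probability $e^{-\kappa L/k^2}$. The exchange fails with probability at most $\mathrm{poly}(k)e^{-\kappa L}$. So the rescue produces an optimal matching except with probability $e^{-\kappa k^{12}}$.

On $\bigcap_{j\in J_k}G_j$ all players are content with $c^*$. The watch and rescue then cost nothing unless there is a false alarm. Their expected regret is thus at most
$$\mathrm{poly}(k)\big(ke^{-\kappa\sqrt k}+e^{-\kappa k^{14}}\big),$$
which is summable.

Exploitation is suboptimal only after a false alarm, after a failed rescue, or when all players are content with a suboptimal profile. In the last case, all players accepted that profile in every trial $j\in J_k$. Applying Lemma 5 successively bounds the probability of this by
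$$\prod_{j\in J_k}e^{-j^{10}+O(j^8\log j)}=e^{-\ell_k-k^{10}+O(k^9\log k)}.$$
Since $\ell_k\le k^{11}$, all three probabilities remain summable after multiplication by $\lceil e^{\ell_k}\rceil$. ∎

If round $T$ lies in epoch $k\ge3$, then $\log T\ge\ell_{k-1}$. By Lemma 8,
$$R(T)\le\sum_{j\le k}r_j+O(1),\qquad\text{and}\qquad\sum_{j\le k}j^{10}=(1+o(1))\,\ell_{k-1}\le(1+o(1))\log T.\tag{12}$$
Together with Lemma 7, this proves Theorem 1(b). ∎

## 7. Choosing the cheapest optimum: proof of Theorem 1(c)

We change only the choice of $c$ in Step 2, using an enumeration of closed sets as in Dembo and Peres [17].

For each $r$, let $\Theta_r$ be the set of mean matrices of $r$-player Bernoulli instances. Let $E_c\subseteq\Theta_r$ consist of the matrices for which $c$ is optimal and minimizes $C(\nu,\cdot)$. By (1), $E_c$ is first-order definable in $(\mathbb R,+,\cdot,<,\exp)$. Infinite divergences are handled by finitely many case distinctions.

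This structure is o-minimal [18]. Hence every definable set is a finite union of cells, and cells are locally closed [19, Chapter 3]. So each $E_c$ is a countable union of compact sets. Fix compact sets $F_1,F_2,\dots$ covering $\Theta_r$, and profiles $c^1,c^2,\dots$ with $F_j\subseteq E_{c^j}$.

In Step 2, estimate $\mu_{n,i}$ by $m(h_n^a)$, where $a$ is the first matching with $a_n=i$. Take $c=c^j$ for the least $j$ such that $F_j$ lies within sup-distance $\varepsilon$ of the estimated matrix.

On $G_k$ the estimate is within $O(1/k)$ of the true matrix $\mu$, with rows in name order. Let $j^*$ be the least index with $\mu\in F_{j^*}$. The finitely many earlier sets have positive distance from $\mu$, so $j=j^*$ on $G_k$ for large $k$. Section 6 now applies with $c^*=c^{j^*}$, which always satisfies $C(\nu,c^*)=C^*(\nu)$. ∎

## 8. Unknown tails: proof of Theorem 4

**(a)** Put
$$f_k=\inf_{t\ge e^{\ell_{k-1}}}f(t),\qquad v_k=\max\{1,\min(\log k,f_k^{1/4})\}.$$
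Then $v_k$ is nondecreasing and tends to infinity. Run the policy with $\bot=0$ and $\mathcal N=[M]$. In trial $k$, use the family of all laws with nonnegative mean and second moment at most $v_k$. This family contains the true laws for large $k$, so Lemma 5 still holds.

We replace Lemma 6 by the same statement with $g_a=\lceil v_k^3k^2\rceil$ for $a\notin\mathrm{Opt}$. Suppose it fails along a sequence $W_k\in\mathcal W_k(c)$ with fixed $S$. Then (10) holds. Its right side is $O(v_k^{-3/2})$ for all $a$, and $O(k^{-2})$ for $a\in\mathrm{Opt}$.

Suppose $S\ne[N]$. Take $n\in S$, and obtain $c'$ from $c$ by moving a player outside $S$ onto $c_n$. Then $(W_k)_n^c=(W_k)_n^{c'}$ and $\nu_n^{c'}=\delta_0$. So (10) gives $\|Q_k\nu_n^c-\delta_0\|_1\to0$. This is impossible, because $Q_k\nu_n^c$ converges weakly to $\nu_n^c\ne\delta_0$.

Hence $S=[N]$. By (2), (7) and (10), for every $a$,
$$|V_{W_k}(a)-V(a)|=O(v_k^{-1/4}+v_k/k)\to0.$$
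So for large $k$ every $W_k$-optimal profile lies in $\mathrm{Opt}$. On $\mathrm{Opt}$, (7) and (10) give the sharper bound $|V_{W_k}-V|=O(v_k/k)=o(\varepsilon)$. This contradicts $\Delta_{W_k}(c)>\varepsilon$.

The proofs of Lemmas 7 and 8 now apply, with $r_k=O(v_k^3k^{10})$. For $T$ in epoch $k$, (12) gives
$$R(T)=O(v_k^3\log T)=O(f(T)^{3/4}\log T)=o(f(T)\log T).$$

**(b)** A continuous law satisfies Bernstein's condition with some parameters exactly when $\mathbb Ee^{\theta|X|}<\infty$ for some $\theta>0$.

Let $c$ be the unique optimum. Choose another matching $b$ and an item $e$ used by $b$ but not by $c$. For $t\in(0,1)$, replace $\nu_e$ by $(1-t)\nu_e+t\,\mathrm{Unif}[u,u+1]$, with $u$ so large that $b$ beats $c$. The resulting instance $W$ lies in $\mathrm{Alt}(c)$, and $D_a(W)\le\log\frac1{1-t}$ for all $a$.

Letting $t\to0$ shows that (1) has no feasible point. So $C(\nu,c)=\infty$, and Theorem 1(a) finishes the proof. ∎

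## References

1. I. Bistritz, A. Leshem. Game of Thrones: fully distributed learning for multi-player bandits. arXiv:1810.11162.
2. E. Boursier, E. Kaufmann, A. Mehrabian, V. Perchet. A practical algorithm for multiplayer bandits when arm means vary among players. AISTATS 2020. arXiv:1902.01239.
3. C. Shi, W. Xiong, C. Shen, J. Yang. Heterogeneous multi-player multi-armed bandits: closing the gap and generalization. NeurIPS 2021. arXiv:2110.14622.
4. T. Graves, T. L. Lai. Asymptotically efficient adaptive choice of control laws in controlled Markov chains. SIAM J. Control Optim., 1997.
5. T. Cuvelier, R. Combes, E. Gourdin. Asymptotically optimal strategies for combinatorial semi-bandits in polynomial time. arXiv:2102.07254.
6. P.-A. Wang, A. Proutiere, K. Ariu, Y. Jedra, A. Russo. Optimal algorithms for multiplayer multi-armed bandits. AISTATS 2020.
7. V. Anantharam, P. Varaiya, J. Walrand. Asymptotically efficient allocation rules for the multiarmed bandit problem with multiple plays, Part I. IEEE Trans. Automat. Control, 1987.
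8. G. Lugosi, A. Mehrabian. Multiplayer bandits without observing collision information. arXiv:1808.08416.
9. W. Huang, R. Combes, C. Trinh. Towards optimal algorithms for multi-player bandits without collision sensing information. COLT 2022. arXiv:2103.13059.
10. A. Pacchiano, P. Bartlett, M. Jordan. An instance-dependent analysis for the cooperative multi-player multi-armed bandit. ALT 2023.
11. C. Gan. Square-root regret for adversarial multiplayer bandits without collision information or shared randomness. arXiv:2610.05688.
12. K. Ashutosh, J. Nair, A. Kagrecha, K. Jagannathan. Bandit algorithms: letting go of logarithmic regret for statistical robustness. arXiv:2006.12038.
13. T. L. Lai, H. Robbins. Asymptotically efficient adaptive allocation rules. Adv. Appl. Math., 1985.
14. J. Kiefer, J. Wolfowitz. The equivalence of two extremum problems. Canad. J. Math., 1960.
15. E. Boursier, V. Perchet. SIC-MMAB: synchronisation involves communication in multiplayer multi-armed bandits. NeurIPS 2019.
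16. H. Yamamoto, K. Itoh. Asymptotic performance of a modified Schalkwijk–Barron scheme for channels with noiseless feedback. IEEE Trans. Inform. Theory, 1979.
17. A. Dembo, Y. Peres. A topological criterion for hypothesis testing. Ann. Statist., 1994.
18. A. Wilkie. Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function. J. Amer. Math. Soc., 1996.
19. L. van den Dries. *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.
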